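\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\X}{\mathcal X}
\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\Er}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}[theo]{Assumption}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic behavior of semigroups without Doeblin's conditions]{Ergodic behavior of non-conservative semigroups in a noisy environment, without Doeblin's conditions}
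\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicative noise makes positive, non-homogeneous semigroups ergodic, even when they satisfy no minorization, irreducibility or aperiodicity condition. We characterize the noises which have this effect on every sequence of nonnegative matrices, and on integral kernels under compactness and growth assumptions. For noises with independent components we prove an explicit inequality, valid on general state spaces. It shows that an i.i.d.\ bounded noise makes all semigroups with $N_n$ states at time $n$ ergodic if and only if $\sum 1/N_n=\infty$. A Harnack inequality then suffices for exponential convergence. On $N$ states, the rate depends only logarithmically on the Doeblin constant, and its order is optimal. Growth-diffusion and renewal equations serve as examples.

\tableofcontents
\end{abstract}

\keywords{Positive semigroups; random environment; weak ergodicity; products of random matrices; population dynamics}
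\subjclass[2020]{Primary 47A35; Secondary 35B40, 37H15, 60K37, 92D25}

\maketitle

\section{Introduction}

A linear model for a structured population in a changing environment defines a semigroup $(M_{s,t})_{t\geq s\geq0}$ of positive operators. A population $\mu$ at time $s$ becomes $\mu M_{s,t}$ at time $t$, and its size is then $\mu(m_{s,t})$, where $m_{s,t}=M_{s,t}\1$. The basic question is whether the structure of the population forgets $\mu$. Bansaye, Cloez and Gabriel \cite{BCG} answer it with a decomposition
\begin{equation}\label{eq:decomp}
\mu M_{s,t}\approx\mu(h_s)\,r_{s,t}\,\gamma_t
\end{equation}
in which the profile $\gamma_t$ does not depend on $\mu$. They use a generalized Doeblin condition due to Champagnat and Villemonais \cite{CV16,CV18}. In its simplest form it consists of a minorization and a Harnack inequality:
\begin{equation}\label{eq:doeblin}
\delta_xM_{s,s+\ell}\geq c\,m_{s,s+\ell}(x)\,\nu_s,\qquad d\,m_{s+\ell,\tau}\leq\nu_s(m_{s+\ell,\tau})\quad(\tau\geq s+\ell),
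\end{equation}
for some probability measures $\nu_s$. The resulting exponential rate is $-\log(1-cd)/\ell$.

Lower bounds on the kernels also underlie the criteria based on Birkhoff's contraction \cite{Birkhoff,Cohen,Inaba}, those based on Lyapunov functions \cite{BCGM,CV23,DHJ}, and those for random environments \cite{Hennion,Ligonniere}. In a deterministic environment some such assumption is unavoidable. Two identical subpopulations which do not communicate remember their initial proportions forever. If they communicate weakly, they forget at a rate proportional to their coupling, which may be exponentially small in the size of the habitat.

We prove that noise removes both obstructions. Let $A_1,A_2,\dots$ be positive kernels, for instance the propagators of a partial differential equation between integer times. At time $n$, multiply the population by a random positive function $W_n$, so that
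\begin{equation}\label{eq:model}
M_{n-1,n}f=A_n(W_nf).
\end{equation}
This noise creates no new transition between types. We nevertheless obtain, in probability,
\begin{equation}\label{eq:goal}
\|\mu M_{0,t}-\mu(m_{0,t})\gamma_t\|_\TV=o\big(\nu(m_{0,t})\big)\quad\text{for }|\mu|\leq\nu,\qquad\text{where }\gamma_t=\frac{\nu M_{0,t}}{\nu(m_{0,t})}.
\end{equation}
In particular, any two comparable initial populations acquire the same profile. There are three main results.

\paragraph{\it General noise}
Let the $W_n$ be i.i.d. On a finite state space, \eqref{eq:goal} holds for \emph{every} sequence of nonnegative matrices $A_n$ if and only if the random variables $W_1(x)$ are linearly independent. The convergence is then uniform in the sequence. Theorem~\ref{th:general} gives the same characterization on Polish spaces, for kernels with bounded and equicontinuous densities whose mass does not decay superexponentially. One scalar random variable per time step can be enough.

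\paragraph{\it Noise with independent components}
Theorem~\ref{th:ineq} is an explicit inequality which needs no compactness and no moments. Suppose that there are $N_n$ types at time $n$, each with its own noise of intensity at least $\beta$. Then the relative error in \eqref{eq:goal} exceeds $\varepsilon$ with probability at most
\[
\frac{4\log(30/\varepsilon)}{\beta}\Big(\sum_{n\leq t}\frac1{N_n}\Big)^{-1/2},
\]
whatever the matrices are. Divergence of the series is also necessary for such a universal statement. It holds for all finite range dynamics on $\Z$.

\paragraph{\it Exponential convergence}
In these settings, the Harnack inequality alone gives \eqref{eq:decomp} almost surely and exponentially fast (Theorem~\ref{th:exp}). If there are $N$ types with independent noises and \eqref{eq:doeblin} holds with $\ell=1$, the rate is at least of order
\[
\frac{\beta^2}{N\log(N/cd)},\qquad\text{to be compared with }cd.
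\]
For small $cd$ this order is optimal, both in $N$ and in $cd$.

\medskip

The mechanism is that two subpopulations which never mix feel different noises, so one of them should outgrow the other. The difficulty is that these subpopulations are not given in advance. They move, they depend on the noise, and they mix a little.

Several earlier ideas enter the proofs. The auxiliary Markov chain which describes a typical lineage is that of \cite{BCG,CV16}. The use of free energy fluctuations against coexistence goes back to Aizenman and Wehr \cite{AW}, and Theorem~\ref{th:general} is close in spirit to the exclusion of finite mixtures of pure states in spin glasses, see \cite[Section~6]{NS}. Conditioning in order to remove correlations is borrowed from the pinning lemma \cite{Montanari}. Theorem~\ref{th:ineq} is modelled on the bound for the squared influences of a monotone function \cite{ODonnell}. For two isolated types it becomes an inequality of Kolmogorov--Rogozin type \cite{Rogozin}.

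The closest results that we know are the following. Van Handel \cite{vH} deduces the stability of a nonlinear filter from observability, a notion similar to our condition on the noise. There the $W_n$ are likelihoods of observations produced by the model itself, which supplies a martingale that is absent here. Gaps between singular values of non-stationary products are known for additive noise with a density on all entries \cite{AFGQ,BDQ}, and under an irreducibility hypothesis \cite{GK}. Neither assumption holds in general for \eqref{eq:model}. A logarithmic dependence of Lyapunov exponents on a small coupling is known for random Ising transfer matrices \cite{GG,CGGH} and for nearly diagonal i.i.d.\ matrices \cite{ST}. Theorem~\ref{th:exp} gives a lower bound of this kind on the gap, for arbitrary non-stationary matrices.

Section~\ref{sect:general} contains the two general theorems and their proofs. Section~\ref{sect:appli} treats discrete state spaces, exponential convergence, and the examples. Optimality is proved in Appendix~\ref{app}.

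\section{General statements and proofs}\label{sect:general}

\subsection{Preliminaries on measures and semigroups}

Time is discrete. The state spaces $\X_n$ are Polish, and equal to a fixed space $\X$ unless otherwise stated. Measures are finite and $\|\mu\|_\TV$ is the total mass of $|\mu|$. Kernels are positive and bounded, and $M_{s,t}=M_{s,s+1}\cdots M_{t-1,t}$. The symbols $\PP$ and $\E$ refer to the noise.

Let $\nu$ be a positive measure. We always assume that $\nu(m_{0,t})>0$. Since the noise is positive, this is a deterministic condition. For a signed measure $\mu$ with $|\mu|\leq\nu$, the \emph{ergodic error} is
\[
\Er_t(\mu,\nu)=\frac{\|\mu M_{0,t}-\mu(m_{0,t})\gamma_t\|_\TV}{\nu(m_{0,t})},
\]
with $\gamma_t$ as in \eqref{eq:goal}. It is a seminorm in $\mu$. If $\nu=\mu_1+\mu_2$ is the sum of two populations and $p=\mu_1(m_{0,t})/\nu(m_{0,t})\in(0,1)$, then
\begin{equation}\label{eq:two}
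\Er_t(\mu_1,\nu)=p(1-p)\bigg\|\frac{\mu_1M_{0,t}}{\mu_1(m_{0,t})}-\frac{\mu_2M_{0,t}}{\mu_2(m_{0,t})}\bigg\|_\TV.
\end{equation}
A small error thus means that the two profiles are close, or that one population is negligible. The second case is excluded when $\mu_1$ and $\mu_2$ are bounded by multiples of each other.

We will use the function
\[
\Phi(z)=\frac{\|(\mu-z\nu)M_{0,t}\|_\TV}{\nu(m_{0,t})},\qquad z\in\R.
\]
It is convex and $1$-Lipschitz. With $\bar z=\mu(m_{0,t})/\nu(m_{0,t})$ we have, for all $z$,
\begin{equation}\label{eq:Phi}
\Phi(z)\geq|z-\bar z|,\qquad\Er_t(\mu,\nu)=\Phi(\bar z)\leq\Phi(z)+|z-\bar z|\leq2\Phi(z).
\end{equation}

\begin{Rq}\label{rq:terminal}
Multiplying the population at time $t$ by a positive function $g$ with $\sup g\leq\kappa\inf g$ multiplies $\Phi$ by at most $\kappa$. By \eqref{eq:Phi}, it multiplies $\Er_t$ by at most $2\kappa$.
\end{Rq}

\subsection{Separating noises and noisy channels}

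Our first setting is \eqref{eq:model}, where the $W_n$ are i.i.d., jointly measurable, random positive functions on $\X$. We fix a reference probability $\lambda$ on $\X$.

\begin{hypo}\label{as:main}
One of the following two conditions holds.
\begin{itemize}
\item[(F)] The space $\X$ is finite and $\lambda$ is uniform.
\item[(K)] We have $B^{-1}\leq W_n\leq B$ for some $B\geq1$. The kernels have Borel densities, $\delta_xA_n=a_n(x,\cdot)\lambda$, and all the functions $a_n(x,\cdot)$ lie in a set $\mathcal K$ of $[0,1]$-valued functions which is relatively compact for the supremum norm. Finally $\nu A_1\cdots A_t\1\geq c^t\nu(\X)$ for some $c>0$.
\end{itemize}
\end{hypo}

Case (F) puts no restriction on the matrices or on the noise. In case (K), the bound $a_n\leq1$ is a normalization, and the densities are allowed to vanish.

\begin{defi}
The noise is \emph{separating} if the only signed measure $\sigma\ll\lambda$ such that $\sigma(W_1)=0$ almost surely is $\sigma=0$.
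\end{defi}

In case (F), this means that the random variables $W_1(x)$, $x\in\X$, are linearly independent.

In our second setting the noise acts through operators of rank one.

\begin{defi}\label{def:channels}
The semigroup has \emph{independent noisy channels} if
\[
M_{n-1,n}f=M^0_nf+\sum_{i\in\mathcal I_n}W_i\,\nu_i(f)\,\varphi_i.
\]
Here the $M^0_n$ are arbitrary kernels, the $\mathcal I_n$ are disjoint finite sets, the $\varphi_i$ are bounded nonnegative functions and the $\nu_i$ are positive measures. These are deterministic, and the $W_i$ are independent positive random variables. The \emph{intensity} $\beta_i$ and the \emph{usage} $q_i$ of a channel $i\in\mathcal I_n$, $n\leq t$, are defined by
\[
\beta_i^2=\sup_{a>0}\Var\big(\min(W_i/a,1)\big),\qquad q_i=\frac{(\nu M_{0,n-1}\varphi_i)\,W_i\,\nu_i(m_{n,t})}{\nu(m_{0,t})}.
\]
\end{defi}

The intensity is positive unless $W_i$ is constant. The usage is the fraction of the population at time $t$ whose lineage went through channel $i$.

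\subsection{General results}

\begin{theo}\label{th:general}
(i) Suppose that Assumption~\ref{as:main} holds and that the noise is separating. Then
\[
\E\sup_{|\mu|\leq\nu}\Er_t(\mu,\nu)\leq\varepsilon_t,
\]
where $\varepsilon_t\to0$ depends only on the law of the noise and, in case (K), on $(\lambda,\mathcal K,c)$.

(ii) Suppose that the noise is as in (F) or (K) but is not separating. Then there are a constant sequence $A_n=A$ and measures $0\leq\mu\leq\nu$ for which $\Er_t(\mu,\nu)$ is a positive constant, independent of $t\geq1$. They satisfy Assumption~\ref{as:main}, in case (K) with a reference probability $\lambda'\ll\lambda$.
\end{theo}

\begin{theo}\label{th:ineq}
Suppose that the semigroup has independent noisy channels. For all $t\geq1$, $|\mu|\leq\nu$ and $\varepsilon\in(0,1]$,
\[
\sum_{n=1}^t\sum_{i\in\mathcal I_n}\beta_i^2\,\Big(\E\big[q_i\1_{\{\Er_t(\mu,\nu)>\varepsilon\}}\big]\Big)^2\leq16\log^2(30/\varepsilon).
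\]
\end{theo}

\begin{Rq}[Scope]
The bounds are uniform in the kernels. By conditioning, they remain true for random kernels independent of the noise, with any dependence in time.

Convergence in probability cannot be replaced by almost sure convergence: for two isolated types with i.i.d.\ bounded noises, the logarithm of the ratio of the masses is a recurrent random walk. Theorem~\ref{th:general} also needs some compactness. Take $\delta_xA_n=\delta_{x/2}$ on $[0,1]$ and $W_n(x)=\e^{\xi_nx}$ with $\xi_n$ bounded. The images of $\delta_0$ and $\delta_1$ then stay mutually singular and have comparable masses.
\end{Rq}

\subsection{Proof of Theorem~\ref{th:general}}

We first reduce case (F) of (i) to a bounded noise. The spaces of measures $\sigma$ such that $\sigma(W_1)=0$ almost surely on the event $\{B^{-1}\leq W_1\leq B\}$ decrease to $\{0\}$ as $B\to\infty$. They are finite dimensional, so they vanish for some $B$, which we fix. Condition on the set of times $n\leq t$ at which $B^{-1}\leq W_n\leq B$, and on the noise at all other times, which we absorb into the matrices. Append one more conditioned noise at the end, at the cost of a factor $2B^2$ by Remark~\ref{rq:terminal}. We obtain a model \eqref{eq:model} with a bounded separating noise, whose length tends to infinity in probability. From now on, $B^{-1}\leq W_n\leq B$ in both cases and $\nu$ is a probability.

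Given the noise, the lineage $(X_0,\dots,X_t)$ of a typical individual has law
\[
Q(dx_0,\dots,dx_t)=\frac{\nu(dx_0)}{\nu(m_{0,t})}\prod_{n=1}^tA_n(x_{n-1},dx_n)W_n(x_n).
\]
It is a Markov chain. Let $Q_u$ and $Q_{u,v}$ be the laws of $X_u$ and $(X_u,X_v)$, and set
\[
\Delta(u,v)=\|Q_{u,v}-Q_u\otimes Q_v\|_\TV.
\]
If $\mu=\phi\nu$, then $\Er_t(\mu,\nu)$ is the supremum over $\|f\|_\infty\leq1$ of the covariance of $\phi(X_0)$ and $f(X_t)$ under $Q$. With the Markov property, this gives
\begin{equation}\label{eq:Delta}
\sup_{|\mu|\leq\nu}\Er_t(\mu,\nu)\leq\Delta(0,t)\leq\Delta(s,u),\qquad0\leq s<u\leq t.
\end{equation}
Consider any sequence of data $(t,A,\nu)$ with $t\to\infty$, which satisfy Assumption~\ref{as:main} with the same noise and the same constants. It suffices to prove that $\E\Delta(0,t)\to0$ along a subsequence.

Write $H(\cdot\,|\,\cdot)$ for the relative entropy, and set
\[
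I_{u,v}=\E H(Q_{u,v}|Q_u\otimes Q_v),\qquad J_n=\E H(Q_n|\lambda)+I_{n-1,n}.
\]
By the Markov property, the mutual information $I_{u,v}$ decreases when the interval $[u,v]$ grows. Set also $\Lambda_n=\E\,Q[-\log a_n(X_{n-1},X_n)]$ in case (K), and $\Lambda_n=0$ in case (F). There is a constant $C_0\geq1$ such that
\begin{equation}\label{eq:entropy}
\sum_{n=1}^t(J_n+\Lambda_n)\leq C_0t.
\end{equation}
Indeed, $J_n\leq\log|\X|$ in case (F). In case (K), the density of $Q$ with respect to $\nu\otimes\lambda^{\otimes t}$ is at most $(B^2/c)^t\prod_na_n(x_{n-1},x_n)$. The chain rule then gives
\[
\sum_nJ_n\leq\E H(Q|\nu\otimes\lambda^{\otimes t})\leq t\log(B^2/c)-\sum_n\Lambda_n.
\]

The first lemma finds a long time window in which the lineage decorrelates, once its position at the start of the window is known.

\begin{lem}[Choice of a window]\label{lem:window}
Along a subsequence, there are integers $s\geq1$ and $L\to\infty$ with $s+L\leq t$ such that
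\[
J_s\leq8C_0,\qquad\frac1L\sum_{u=s+1}^{s+L}(J_u+\Lambda_u)\leq8C_0,\qquad\eta:=\frac1{L^2}\sum_{s<u<v\leq s+L}(I_{u,v}-I_{s,v})\to0.
\]
\end{lem}

\begin{proof}
The quantity $\iota_t(k)=t^{-1}\sum_{u=0}^{t-k}I_{u,u+k}$ is nonincreasing in $k\geq1$, and it is at most $C_0$ by \eqref{eq:entropy}. Along a subsequence it converges, for every $k$, to some $\iota(k)$. Let $\iota(\infty)=\lim_k\iota(k)$.

Fix $L$, take $t\geq2L$ and choose $s$ uniformly in $\{1,\dots,t-L\}$. The three quantities of the statement are nonnegative, and the first two have mean at most $2C_0$. The mean of $\eta$ is at most
\[
\frac2{L^2}\sum_{0<i<j\leq L}\big(\iota_t(j-i)-\iota_t(j)\big).
\]
As $t\to\infty$, the limit of this bound is at most $\frac2L\sum_{k=1}^L(\iota(k)-\iota(\infty))$, which vanishes as $L\to\infty$. By Markov's inequality, there is an $s$ for which none of the three quantities exceeds four times its mean. It remains to let $L$ grow slowly enough.
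\end{proof}

Let $\pi$ be the density of $Q_s$ with respect to $\lambda$. With $a_s$ the density of $A_s$ in both cases,
\[
\pi(x)=\frac{W_s(x)\,m_{s,t}(x)}{\nu(m_{0,t})}\int\nu M_{0,s-1}(dx')\,a_s(x',x).
\]
The set $S=\{\pi>0\}$ is deterministic. For $x\in S$, let $Q^x$ be the law of the chain started from $X_s=x$, and define $Q^x_u$ and $\Delta^x(u,v)$ accordingly. For $s<u<v$, the Markov property shows that $I_{u,v}-I_{s,v}$ is the expected mutual information of $X_u$ and $X_v$ given $X_s$. Pinsker's and Jensen's inequalities yield
\begin{equation}\label{eq:pinsker}
\E\int_S\Delta^x(u,v)\,\pi(x)\lambda(dx)\leq\sqrt{2(I_{u,v}-I_{s,v})}.
\end{equation}

Let $W'$ be an independent copy of $W_1$, and let $\E'$ be the expectation over $W'$ alone. For a signed measure $\sigma$, put $\|\sigma\|_*^2=\E'[\sigma(W')^2]$. The second lemma shows that the noise cannot distinguish the descendants of two typical ancestors.

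\begin{lem}\label{lem:noise}
Let $u$ be uniform in $\{s+1,\dots,s+L\}$ and independent of the noise. Given both, draw $x$ and $y$ independently from $Q_s$. Then $\|(Q^x_u-Q^y_u)/W_u\|_*\to0$ in probability.
\end{lem}

\begin{proof}
In this proof, $C$ denotes constants which depend only on $B$. Choose $K\to\infty$ so slowly that $\e^K\sqrt\eta\to0$. In the first two steps, $x,y\in S$ and $u$ are deterministic. Put
\[
R=\log\frac{\pi(x)}{\pi(y)},\qquad\chi=\Big(1-\frac{|\log\pi(x)|+|\log\pi(y)|}K\Big)_+.
\]
For a function $F$ of the noise, write $F^{(u)}$ for its value when $W_u$ is replaced by a fresh copy $W'$. Since $u>s$,
\[
\pi^{(u)}(x)=\pi(x)\,\frac{Q^x_u(W'/W_u)}{Q_u(W'/W_u)}.
\]
The function $W'/W_u$ takes its values in $[B^{-2},B^2]$. Therefore
\begin{equation}\label{eq:resample}
R^{(u)}-R=\log\frac{Q^x_u(W'/W_u)}{Q^y_u(W'/W_u)},\qquad|R^{(u)}-R|\leq C,\qquad|\chi^{(u)}-\chi|\leq C/K.
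\end{equation}
The variable $g_u=\E'[R-R^{(u)}]$ is bounded, and it is centered conditionally on $(W_n)_{n\neq u}$. Let $\bar g=L^{-1}\sum_{u=s+1}^{s+L}g_u$.

\textit{Step 1: $\chi\bar g$ is small.}
Let $s<u<v\leq s+L$. For any bounded $f$,
\[
(Q^x_u)^{(v)}(f)=\frac{Q^x\big[f(X_u)\,(W'/W_v)(X_v)\big]}{Q^x_v(W'/W_v)},
\]
so that $\|(Q^x_u)^{(v)}-Q^x_u\|_\TV\leq B^4\Delta^x(u,v)$. By \eqref{eq:resample}, for a fixed $W_u$ the variable $g_u$ is a $C$-Lipschitz function of $(Q^x_u,Q^y_u)$. Hence
\[
|g_u^{(v)}-g_u|\leq C\big(\Delta^x(u,v)+\Delta^y(u,v)\big).
\]
The variable $(\chi^2g_u)^{(v)}$ does not depend on $W_v$, so it is orthogonal to $g_v$. Moreover $\chi^2\leq\e^K\min(\pi(x),\pi(y))$. It follows that
\[
\E[\chi^2g_ug_v]=\E\big[\big(\chi^2g_u-(\chi^2g_u)^{(v)}\big)g_v\big]\leq\frac CK+C\e^K\,\E\big[\pi(x)\Delta^x(u,v)+\pi(y)\Delta^y(u,v)\big].
\]
We sum over $u,v$, integrate over $x,y$ and use \eqref{eq:pinsker}. This gives
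\begin{equation}\label{eq:gbar}
\iint_{S^2}\E[(\chi\bar g)^2]\,\lambda(dx)\lambda(dy)\leq C\Big(\frac1L+\frac1K+\e^K\sqrt\eta\Big)\to0.
\end{equation}

\textit{Step 2: each $g_u$ is correlated with $R$.}
We exchange $W_u$ and $W'$, and then use \eqref{eq:resample} and the bound $\tanh'(r)\geq\e^{-2|r|}$:
\begin{align*}
\E[\chi\tanh(R)\,g_u]&=\tfrac12\,\E\big[\big(\chi\tanh R-\chi^{(u)}\tanh R^{(u)}\big)(R-R^{(u)})\big]\\
&\geq C^{-1}\E\big[\chi\e^{-2|R|}(R-R^{(u)})^2\big]-C/K.
\end{align*}
By \eqref{eq:resample} again, $|R-R^{(u)}|\geq B^{-2}|(Q^x_u-Q^y_u)(W'/W_u)|$. Averaging over $u$ and using \eqref{eq:gbar}, we obtain
\begin{equation}\label{eq:small}
\frac1L\sum_{u=s+1}^{s+L}\iint_{S^2}\E\Big[\chi\e^{-2|R|}\,\|(Q^x_u-Q^y_u)/W_u\|_*^2\Big]\lambda(dx)\lambda(dy)\to0.
\end{equation}

\textit{Step 3: removal of the cutoff.}
We have $\E\int\pi|\log\pi|\,d\lambda\leq J_s+1\leq9C_0$. When $x$ and $y$ are drawn from $Q_s$, the event $|\log\pi(x)|+|\log\pi(y)|\leq K_0$ thus has probability at least $1-18C_0/K_0$. On this event, $\pi(x)\pi(y)\leq2\e^{3K_0}\chi\e^{-2|R|}$ as soon as $K\geq2K_0$. Since $K_0$ is arbitrary, the lemma follows from \eqref{eq:small}.
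\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
\textit{Proof of (i).} Let $u,x,y$ be random as in Lemma~\ref{lem:noise}, and let $\E$ include them. By \eqref{eq:Delta} and convexity,
\[
\E\Delta(0,t)\leq\E\Delta(s,u)\leq\E\|Q^x_u-Q^y_u\|_\TV.
\]
We first prove that, for every Borel set $U$,
\begin{equation}\label{eq:cells}
\E|Q^x_u(U)-Q^y_u(U)|\to0.
\end{equation}
For a function $w$ with values in $[B^{-1},B]$ and $h,\theta>0$, let $\omega(w,h,\theta)$ be the supremum of $|\sigma(U)-\sigma'(U)|$ over the probabilities $\sigma,\sigma'$ such that
\[
H(\sigma|\lambda)\leq h,\qquad H(\sigma'|\lambda)\leq h,\qquad\|(\sigma-\sigma')/w\|_*\leq\theta.
\]
By the Dunford--Pettis theorem, the differences $\sigma-\sigma'$ form a weakly relatively compact subset of $L^1(\lambda)$. Any weak limit $\sigma_0$ obtained as $\theta\to0$ satisfies $\|\sigma_0/w\|_*=0$, so it vanishes because the noise is separating. Thus $\omega(w,h,\theta)\to0$ as $\theta\to0$, for every $w$ and $h$.

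For a given $u$, the mean of $H(Q^x_u|\lambda)$ is $\E H(Q_u|\lambda)+I_{s,u}\leq J_u$. By Lemma~\ref{lem:window}, the entropies of $Q^x_u$ and $Q^y_u$ therefore have mean at most $8C_0$. Since $W_u$ has the law of $W_1$, Lemma~\ref{lem:noise} bounds the upper limit in \eqref{eq:cells} by $\E\,\omega(W_1,h,\theta)+16C_0/h$. Letting $\theta\to0$ and then $h\to\infty$ proves \eqref{eq:cells}. This settles case (F).

In case (K), fix $\alpha\in(0,1)$. By compactness of $\mathcal K$, there is a finite Borel partition of $\X$ such that all the functions of $\mathcal K$ oscillate by at most $\alpha$ on each cell $U$. Pick $z_U\in U$ and set $\underline a_n(x',z)=(a_n(x',z_U)-\alpha)_+$ for $z\in U$. Then $a_n-2\alpha\leq\underline a_n\leq a_n$. The density of $Q^x_u$ at $z$ is
\[
\frac{W_u(z)\,m_{u,t}(z)}{m_{s,t}(x)}\int\delta_xM_{s,u-1}(dx')\,a_u(x',z).
\]
Replacing $a_u$ by $\underline a_u$ in this integral defines a measure $\underline Q^x_u\leq Q^x_u$. We bound the lost mass by distinguishing whether $a_u\geq\sqrt\alpha$ or not. By Markov's inequality and the bound on $\Lambda_u$ in Lemma~\ref{lem:window},
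\[
\E\|Q^x_u-\underline Q^x_u\|_\TV\leq\E\,Q\Big[\min\Big(1,\frac{2\alpha}{a_u(X_{u-1},X_u)}\Big)\Big]\leq2\sqrt\alpha+\frac{16C_0}{\log(1/\alpha)}=:e(\alpha).
\]
On each cell, the measures $\underline Q^x_u$ and $\underline Q^y_u$ are multiples of the same measure. Their distance is therefore $\sum_U|\underline Q^x_u(U)-\underline Q^y_u(U)|$, and
\[
\E\|Q^x_u-Q^y_u\|_\TV\leq\sum_U\E|Q^x_u(U)-Q^y_u(U)|+4e(\alpha).
\]
We conclude by using \eqref{eq:cells} and then letting $\alpha\to0$.

\textit{Proof of (ii).} Let $\sigma=f\lambda$ satisfy $\|\sigma\|_\TV=1$ and $\sigma(W_1)=0$ almost surely. Since $W_1>0$, its positive and negative parts $\sigma_\pm$ are both nonzero. Set $\delta_xA=\sigma_+$ if $f(x)>0$, and $\delta_xA=\sigma_-$ otherwise. Take $\nu=|\sigma|$, and $\lambda'=|\sigma|$ in case (K). Then Assumption~\ref{as:main} holds. The measures $\sigma_\pm M_{0,t}$ are mutually singular, with masses $\sigma_\pm(\X)\prod_{n\leq t}\sigma_+(W_n)$. By \eqref{eq:two}, $\Er_t(\sigma_+,\nu)=2\sigma_+(\X)\sigma_-(\X)$ for all $t$.
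\end{proof}

\subsection{Proof of Theorem~\ref{th:ineq}}

For a channel $i\in\mathcal I_n$, define
\[
z_i=\frac{\mu M_{0,n-1}\varphi_i}{\nu M_{0,n-1}\varphi_i}\in[-1,1],
\]
with $0/0=0$. This number depends only on the noise before time $n$. It is chosen so that the signed measure $\mu-z_i\nu$ sends nothing through channel $i$. Hence \emph{the measure $(\mu-z_i\nu)M_{0,t}$ does not depend on $W_i$}. The mass $\nu(m_{0,t})$, on the other hand, is an affine function of $W_i$. Marking with a prime the quantities obtained when $W_i$ is replaced by an independent copy $W_i'$, we get
\begin{equation}\label{eq:key}
\Phi'(z_i)=\frac{\Phi(z_i)}{1+q_i(W_i'/W_i-1)}.
\end{equation}

Let $K=\lceil\log(4/\varepsilon)\rceil+1$, so that $K\leq\log(30/\varepsilon)$. Let $\Psi$ be the function $\log(\Phi/2)$ truncated to the interval $[-K,0]$. We discard the channels with $\beta_i=0$. For each remaining one, choose a function $\phi_i(w)=\min(w/a_i,1)$ such that $v_i^2=\Var\phi_i(W_i)>0$, and put
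\[
\xi_i=\big(\phi_i(W_i)-\E\phi_i(W_i)\big)/v_i,\qquad p_i=\E\big[q_i\1_{\{\Er_t(\mu,\nu)>\varepsilon\}}\big].
\]
We bound the correlations of the $\xi_i$ with the $\Psi(z_i)$ from both sides.

\begin{lem}\label{lem:lower}
For every channel $i$, we have $-\E[\xi_i\Psi(z_i)]\geq v_ip_i/2$.
\end{lem}

\begin{proof}
By symmetry,
\[
-\E[\xi_i\Psi(z_i)]=\tfrac12\,\E\big[(\xi_i-\xi_i')\big(\Psi'(z_i)-\Psi(z_i)\big)\big],
\]
and the integrand is nonnegative by \eqref{eq:key}. For $q\in[0,1]$ and $w,w'>0$,
\[
\big|\log\big(1+q(w'/w-1)\big)\big|\geq q\,\frac{|w-w'|}{\max(w,w')}\geq q\,|\phi_i(w)-\phi_i(w')|.
\]
The first inequality follows from $\log(1+q(r-1))\geq q\log r\geq q(1-1/r)$ when $r=w'/w\geq1$, and from $-\log(1-y)\geq y$ otherwise. The second holds because $\phi_i\leq1$ is nondecreasing and $\phi_i(w)/w$ is nonincreasing.

Since $\Phi(z_i)\leq2$ for all values of the noise, the upper truncation is never active at $z_i$. On the event $\{\Er_t>\varepsilon\}$, \eqref{eq:Phi} gives $\log(\Phi(z_i)/2)>\log(\varepsilon/4)\geq1-K$. So on this event the lower truncation does not affect changes of size at most $1$, and
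\[
|\Psi'(z_i)-\Psi(z_i)|\geq q_iv_i|\xi_i-\xi_i'|.
\]
The result follows, because the mean of $(\xi_i-\xi_i')^2$ over $W_i'$ is $\xi_i^2+1\geq1$.
\end{proof}

The function $\Psi$ depends on the whole noise. We control it by cutting it into $K$ pieces, each of which is bounded in a Sobolev norm at its own scale.

\begin{lem}\label{lem:upper}
For all real numbers $\alpha_i$, we have $\E\big|\sum_i\alpha_i\xi_i\Psi(z_i)\big|\leq2K\big(\sum_i\alpha_i^2\big)^{1/2}$.
\end{lem}

\begin{proof}
We have $\Psi=\sum_{k=0}^{K-1}\psi_k$, where $\psi_k$ is the function $\log(\e^k\Phi/2)$ truncated to $[-1,0]$. Fix $k$, put $r=2\e^{-k}$, and equip $H^1(\R)$ with the Hilbert norm
\[
\|\psi\|_r^2=\int_\R\big(r^{-1}\psi^2+r\,(\partial_z\psi)^2\big)\,dz.
\]
By \eqref{eq:Phi}, $\psi_k$ vanishes outside $[\bar z-r,\bar z+r]$. Since $\Phi$ is $1$-Lipschitz, $|\partial_z\psi_k|\leq\e/r$. Since $\Phi$ is convex, $\int|\partial_z\psi_k|\leq2$. Thus $\|\psi_k\|_r^2\leq2+2\e\leq8$ for all values of the noise.

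The functions $G_z=\frac12\e^{-|\,\cdot\,-z|/r}$ satisfy $\langle\psi,G_z\rangle_r=\psi(z)$, and so $\|G_z\|_r^2=1/2$. Therefore
\[
\Big|\sum_i\alpha_i\xi_i\psi_k(z_i)\Big|\leq\sqrt8\,\Big\|\sum_i\alpha_i\xi_iG_{z_i}\Big\|_r.
\]
If $i\neq j$ and $j$ does not occur later than $i$, then $\xi_i$ is centered and independent of $(z_i,z_j,\xi_j)$. The mean square of the last norm is thus $\frac12\sum_i\alpha_i^2$. Summing over $k$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
The two lemmas with $\alpha_i=v_ip_i$ give $(\sum_iv_i^2p_i^2)^{1/2}\leq4K$. We then let each $v_i$ tend to $\beta_i$.
\end{proof}

\section{Applications}\label{sect:appli}

\subsection{Discrete state spaces and the noise capacity}\label{sect:discrete}

\subsubsection{Statements}

Let $\X_n$ have $N_n<\infty$ elements. We consider \eqref{eq:model} with arbitrary nonnegative matrices $A_n$ and independent variables $W_n(y)$, of intensities $\beta_n(y)$. The role played in \cite{BCG} by the coupling capacity is now played by the \emph{noise capacity}
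\[
\mathcal C_t=\sum_{n=1}^t\Big(\sum_{y\in\X_n}\beta_n(y)^{-2}\Big)^{-1},
\]
which does not involve the matrices.

\begin{coro}\label{cor:capacity}
(i) For all $|\mu|\leq\nu$ and $\varepsilon\in(0,1]$,
\[
\PP\big(\Er_t(\mu,\nu)>\varepsilon\big)\leq4\log(30/\varepsilon)\,\mathcal C_t^{-1/2}.
\]
(ii) If $\nu=\mu_1+\dots+\mu_k$ with $\mu_j\geq0$, then $\PP(\max_j\Er_t(\mu_j,\nu)>\varepsilon)$ is at most twice this bound.

(iii) Let $N_n\geq2$, and let the $\log W_n(y)$ be i.i.d., bounded and not constant. Then $\Er_t(\mu,\nu)\to0$ in probability for all $(A_n)$ and all $|\mu|\leq\nu$ if and only if $\sum_n1/N_n=\infty$.
\end{coro}

\begin{proof}
The model fits Definition~\ref{def:channels} with $M^0_n=0$, $\varphi_{(n,y)}=A_n(\cdot,y)$ and $\nu_{(n,y)}=\delta_y$. For each $n$ we have $\sum_yq_{(n,y)}=1$. By the Cauchy--Schwarz inequality, the $n$th inner sum in Theorem~\ref{th:ineq} is then at least $\PP(\Er_t>\varepsilon)^2/\sum_y\beta_n(y)^{-2}$. This proves (i).

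Since $\Er_t$ is a seminorm, at least half of the measures $\mu=\sum_j\pm\mu_j$ satisfy $\Er_t(\mu,\nu)\geq\max_j\Er_t(\mu_j,\nu)$. Averaging (i) over the signs gives (ii). In (iii), sufficiency follows from (i), and necessity is proved in Appendix~\ref{app}.
\end{proof}

\begin{Rq}[Singular values]
Let $N_n=N$, let $\nu$ be the counting measure, and let $s_1\geq s_2$ be the two largest singular values of $M_{0,t}$. Comparison with the rank one matrix $m_{0,t}\otimes\gamma_t$ gives $s_2/s_1\leq N^{3/2}\max_x\Er_t(\delta_x,\nu)$. If all intensities are at least $\beta$, then
\[
\PP(s_2/s_1>\varepsilon)\leq\frac{8\log(30N^{3/2}/\varepsilon)}\beta\sqrt{\frac Nt}.
\]
\end{Rq}

\subsubsection{Example: populations on the line}

Let the $A_n$ be any nonnegative matrices on $\Z$ with jumps of size at most $k\geq1$, and let $\nu$ be supported in $[-k,k]$. At most $5kn$ sites can be occupied at time $n$. If all intensities are at least $\beta$, then for $t\geq2$
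\[
\PP\big(\Er_t(\mu,\nu)>\varepsilon\big)\leq\frac{4\log(30/\varepsilon)}\beta\sqrt{\frac{5k}{\log t}}.
\]
No Lyapunov function or confinement is needed. Without noise, even a homogeneous and irreducible nearest neighbor chain can have a limit profile which depends on its starting point \cite{FM}.

\subsection{Exponential convergence and a growth-diffusion equation}

\subsubsection{Harmonic functions and speed of convergence}

For the function $h_s$ in \eqref{eq:decomp} to be positive, the masses of different ancestors must stay comparable. We write $\osc f=\sup f-\inf f$ and make the following assumption.

\begin{hypo}[Harnack inequality]\label{as:H}
The functions $m_{s,t}$ are positive. There are $\ell\geq0$, $D\geq1$ and events $G_s$ with $\PP(G_s)\geq1/2$, depending only on the noise at times $s+1,\dots,s+\ell$, such that almost surely on $G_s$
\[
\osc\log(m_{s,\tau}/m_{s,s+\ell})\leq D\qquad\text{for all }\tau\geq s+\ell.
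\]
\end{hypo}

This contains no minorization. It is implied by \eqref{eq:doeblin} as soon as $D\geq\log(1/cd)$, because $m_{s,\tau}/m_{s,s+\ell}$ then lies between $c\,\nu_s(m_{s+\ell,\tau})$ and $d^{-1}\nu_s(m_{s+\ell,\tau})$. It also holds if each $M_{s,s+\ell}$ has projective diameter at most $D$ with probability at least $1/2$.

\begin{theo}\label{th:exp}
Suppose that Assumption~\ref{as:H} holds in one of the following settings.
\begin{itemize}
\item[(a)] That of Section~\ref{sect:discrete}, with a fixed space of $N$ points, intensities at least $\beta>0$, $D\geq\log(30N)$, and $\lambda$ uniform.
\item[(b)] Case (K) of Assumption~\ref{as:main}, with a separating noise, $A_n\1\geq c$ and $\ell=0$.
\end{itemize}
Let $\gamma_t=\lambda M_{0,t}/\lambda(m_{0,t})$. There is $\rho>0$ such that, almost surely, for every $s$ there exists a positive bounded function $h_s$ with
\[
\limsup_{t\to\infty}\frac1t\log\sup_{\mu\neq0}\frac{\|\mu M_{s,t}-\mu(h_s)\lambda(m_{s,t})\gamma_t\|_\TV}{|\mu|(h_s)\,\lambda(m_{s,t})}\leq-\rho.
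\]
In setting (a) one can take
\[
\rho=\frac D{8\ell+20000\,ND^2/\beta^2}.
\]
\end{theo}

\begin{proof}
As in \cite{BCG}, we use the conservative semigroup $P^{(\tau)}_{s,u}f=M_{s,u}(fm_{u,\tau})/m_{s,\tau}$. The Dobrushin coefficient $\varkappa(P)=\frac12\sup_{x,y}\|\delta_xP-\delta_yP\|_\TV$ is submultiplicative and at most $1$.

\textit{Step 1: contraction on one block.} We find $T$ such that, for all $s$ and $\tau\geq s+T$,
\begin{equation}\label{eq:block}
\PP\Big(\varkappa\big(P^{(\tau)}_{s,s+T}\big)\leq\e^{-D}\ \Big|\ (W_n)_{n>s+T}\Big)\geq\frac14.
\end{equation}
In setting (a), take $T=\ell+\lceil48^2ND^2/\beta^2\rceil$. Condition also on the noise up to time $s+\ell$, and assume that $G_s$ holds. Put $\mu_x=\delta_xM_{s,s+\ell}/m_{s,s+\ell}(x)$ and $\nu=\sum_x\mu_x$. Consider the semigroup on $[s+\ell,s+T]$, with the function $m_{s+T,\tau}$ absorbed into its last matrix, and let $\Er$ be its ergodic error. The normalized image of $\mu_x$ is $\delta_xP^{(\tau)}_{s,s+T}$. By Assumption~\ref{as:H}, its share of the final mass is at least $\e^{-D}/N$. Therefore
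\[
\varkappa\big(P^{(\tau)}_{s,s+T}\big)\leq N\e^D\max_x\Er(\mu_x,\nu).
\]
Apply Corollary~\ref{cor:capacity}~(ii) with $\varepsilon=\e^{-2D}/N$, so that $\log(30/\varepsilon)\leq3D$. The right-hand side above exceeds $\e^{-D}$ with probability at most $24D\beta^{-1}\sqrt{N/(T-\ell)}\leq1/2$. This proves \eqref{eq:block}.

In setting (b), put $\mu_x=\delta_xM_{s,s+1}$ and $\nu=B\lambda$. Then $\mu_x\leq\nu$ and $\mu_x(\X)\geq c/B$. Here $\osc\log m_{u,\tau}\leq D$ almost surely for all $u\leq\tau$. So the share of $\mu_x$ in the final mass is at least $cB^{-2}\e^{-D}$, and Remark~\ref{rq:terminal} applies to $g=m_{s+T,\tau}$. By Theorem~\ref{th:general} on $[s+1,s+T]$, the conditional expectation of $\varkappa(P^{(\tau)}_{s,s+T})$ is at most $2B^2c^{-1}\e^{2D}\varepsilon_{T-1}$. Hence \eqref{eq:block} holds for $T$ large.

\textit{Step 2: iteration.} Set $\rho=D/(8T)$, which in setting (a) is at least the announced value. Fix $s$ and put $\varkappa_t=\varkappa(P^{(t)}_{s,t-\ell})$. The interval $[s,t-\ell]$ contains $k=\lfloor(t-\ell-s)/T\rfloor$ consecutive blocks. Reveal their noise from the last to the first. By \eqref{eq:block}, the number of contracting blocks dominates a binomial variable with parameters $(k,1/4)$. Hoeffding's inequality gives $\PP(\varkappa_t>\e^{-Dk/8})\leq\e^{-k/32}$. By the Borel--Cantelli lemma, $\varkappa_t=O(\e^{-\rho t})$ almost surely.

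\textit{Step 3: the harmonic function.} Suppose that $G_{t-\ell}$ holds, and let $\tau\geq t$. The function $g=m_{t-\ell,\tau}/m_{t-\ell,t}$ satisfies $\sup g\leq\e^D\inf g$, and $m_{s,\tau}/m_{s,t}=P^{(t)}_{s,t-\ell}\,g$. Thus
\[
\osc\log(m_{s,\tau}/m_{s,t})\leq\e^D\varkappa_t.
\]
Events $G_u$ attached to disjoint time intervals are independent. Almost surely, every large $t$ is therefore preceded by such a good time at distance $o(t)$. It follows that
\[
\sup_{\tau\geq t}\osc\log(m_{s,\tau}/m_{s,t})\leq\e^{-\rho t+o(t)}.
\]
The functions $f_t=m_{s,t}/\lambda(m_{s,t})$ all have integral $1$, so $\|\log(f_\tau/f_t)\|_\infty$ obeys the same bound. Hence $f_t$ converges to a positive bounded function $h_s$, and $\|\log(h_s/f_t)\|_\infty\leq\e^{-\rho t+o(t)}$.

Finally, $\gamma_t$ is a mixture of the measures $\delta_yP^{(t)}_{s,t}$, so $\|\delta_xM_{s,t}-m_{s,t}(x)\gamma_t\|_\TV\leq2\varkappa_tm_{s,t}(x)$. The last two bounds give the result for $\mu=\delta_x$, uniformly in $x$. Integration gives it for every $\mu$.
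\end{proof}

\subsubsection{Example: growth and diffusion on a graph}

Let $\X$ be a connected graph with $N\geq2$ vertices, degrees at most $k$, diameter $\mathfrak d$ and graph Laplacian $\mathcal L$. The following is a discrete counterpart of the model of \cite[Section~3.1]{BCG}:
\[
\partial_tu=\sigma_t\,\mathcal Lu+r(t,x)u\quad(t\notin\Z),\qquad u(n,x)=W_n(x)\,u(n^-,x).
\]
The coefficients are measurable, with $0<\sigma\leq\sigma_t\leq1$ and $|r|\leq\bar r$. The $W_n(x)$ are independent, with intensities at least $\beta$.

By following a shortest path, one sees that the entries of the propagators $A_n$ lie between $\e^{-\bar r-k}(\sigma/\mathfrak d)^{\mathfrak d}$ and $\e^{\bar r}$. Assumption~\ref{as:H} thus holds with $\ell=0$, and Theorem~\ref{th:exp} applies with
\[
\rho=\frac{\beta^2}{20000\,N\,\big(2\bar r+k+\mathfrak d\log(\mathfrak d/\sigma)+\log(30N)\big)}.
\]
This rate is polynomial in the size of the graph and logarithmic in the diffusion coefficient. By comparison, take a path of $N\geq3$ vertices without noise, with $\sigma_t=\sigma$ and with $r$ the indicator of the two endpoints. The spectral gap is then of order $\sigma^{N-1}$ as $\sigma\to0$, by the classical tunnelling effect.

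\subsection{The renewal equation}

\subsubsection{Arbitrary fertility windows}

Consider the age-structured model
\[
\partial_tu+\partial_au+d(t,a)u=0\quad(0<a<1),\qquad u(t,0)=\int_0^1b(t,a)u(t,a)\,da,
\]
in which individuals die at age $1$ at the latest. The rates $b$ and $d$ are nonnegative, bounded and Lipschitz, and $b(t,1)=0$. Let $A_n$ be the propagator from time $n-1$ to time $n$. At time $n$, a random episode of mortality multiplies the population by $W_n(a)=\e^{-\xi_na}$. The $\xi_n$ are i.i.d.\ and bounded, and their law has infinite support.

\begin{coro}
If $\nu A_1\cdots A_t\1\geq c^t\nu(\X)$ for some $c>0$ and all $t$, then $\E\sup_{|\mu|\leq\nu}\Er_t(\mu,\nu)\to0$.
\end{coro}

\begin{proof}
Let $\lambda$ be the Lebesgue measure on $\X=[0,1)$. Extend $b$ and $d$ to $a\geq1$ by their values at $a=1$. Starting from age $x$ at time $n-1$, the birth rate at time $n-1+\tau$ solves
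\[
j(\tau)=k_x(\tau,0)+\int_0^\tau k_0(\tau,\tau')j(\tau')\,d\tau',\qquad0\leq\tau\leq1,
\]
where
\[
k_x(\tau,\tau')=b(n-1+\tau,x+\tau-\tau')\,\e^{-\int_{\tau'}^\tau d(n-1+v,\,x+v-\tau')\,dv}.
\]
These kernels are bounded and Lipschitz in $\tau$, uniformly in $n$ and $x$. By Gr\"onwall's lemma, so is $j$. The density
\[
a_n(x,y)=j(1-y)\,\e^{-\int_0^yd(n-y+v,\,v)\,dv}
\]
is therefore uniformly bounded and Lipschitz in $y$. After division by a constant, (K) follows from the Arzel\`a--Ascoli theorem.

If $\sigma(W_1)=0$ almost surely, the Laplace transform of $\sigma$ is an entire function which vanishes on an infinite bounded set, so $\sigma=0$. The noise is thus separating, and Theorem~\ref{th:general} applies.
\end{proof}

The classical weak ergodic theorems of demography \cite{Cohen,Inaba} need a primitivity assumption, which is absent here. For instance, reproduction may occur only near the times in $\frac13\Z$ and near the age $2/3$, so that two broods never interbreed.

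\subsubsection{Increasing maximal age and noise on births only}

Let $\X_n=[0,L_n)$, where the maximal ages $L_n$ are nondecreasing positive integers. Suppose that births occur at integer times:
\[
M_{n-1,n}f(a)=p_n(a)f(a+1)\1_{\{a+1<L_n\}}+W_n\,b_n(a)f(0).
\]
The survival and fertility functions $p_n$ and $b_n$ are arbitrary bounded nonnegative functions. The scalar variables $W_n$ are independent, with intensities at least $\beta$.

There is one channel per time step. Up to time $t$, every lineage has a birth in each window of $L_t$ steps, so $\sum_{n\leq t}q_n\geq\lfloor t/L_t\rfloor$. Theorem~\ref{th:ineq} and the Cauchy--Schwarz inequality give
\[
\PP\big(\Er_t(\mu,\nu)>\varepsilon\big)\leq\frac{4\log(30/\varepsilon)\sqrt t}{\beta\,\lfloor t/L_t\rfloor}.
\]
Ergodicity thus holds for all vital rates as soon as $L_t=o(\sqrt t)$.

\appendix

\section{Optimality of the bounds}\label{app}

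Let the $\log W_n(y)$ be i.i.d., bounded and not constant. Below, $C$ denotes constants which depend only on their law. Select in $\X_n$ two disjoint groups of $\lfloor N_n/2\rfloor$ sites. Under $A_n$, an individual spreads a unit mass uniformly over its own group, and a mass $\theta\in[0,1)$ uniformly over the other one. The masses of the two groups then satisfy
\[
u_n=(u_{n-1}+\theta v_{n-1})\,Y_n,\qquad v_n=(\theta u_{n-1}+v_{n-1})\,\widetilde Y_n,
\]
where $Y_n$ and $\widetilde Y_n$ are the averages of the noise over the groups. The variables $\zeta_n=\log(Y_n/\widetilde Y_n)$ are independent, bounded and centered, with $\Var\zeta_n\leq C/N_n$. Let $\mu_1$ and $\mu_2$ be probabilities on the first and second group. We start from $\nu=\mu_1+\mu_2$ and put $R_n=\log(u_n/v_n)$.

\medskip

\textit{The noise capacity.} Take $\theta=0$. Then $R_t=\zeta_1+\dots+\zeta_t$, and \eqref{eq:two} gives $\Er_t(\mu_1,\nu)\geq\frac12\e^{-|R_t|}$. By Chebyshev's inequality,
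\[
\PP\Big(\Er_t(\mu_1,\nu)\geq\tfrac12\,\e^{-C\sqrt{\mathcal C_t}}\Big)\geq\frac34.
\]
The order $\sqrt{\mathcal C_t}$ which Corollary~\ref{cor:capacity} gives for $\log(1/\Er_t)$ is therefore optimal. If $\sum1/N_n<\infty$, then $\mathcal C_t$ is bounded, which proves necessity in part (iii) of that corollary.

\medskip

\textit{The exponential rate.} Take $N_n=N$ even and $\theta=\e^{-D}$ with $D\geq4\log N$. Assumption~\ref{as:H} holds with this $D$ and $\ell=0$. We show that any rate $\rho$ as in Theorem~\ref{th:exp} is at most $C/(ND)$. This is the random field Ising chain, for which much finer asymptotics are known \cite{GG,CGGH}, but we need a bound which is uniform in $N$. Set
\[
\varphi(r)=\log(1+\theta\e^r)+\log(1+\theta\e^{-r}),\qquad g(r)=\log\frac{\e^r+\theta}{1+\theta\e^r}.
\]
Then $R_n=g(R_{n-1})+\zeta_n$ is bounded, and
\[
u_tv_t=\exp\Big(\sum_{n=0}^{t-1}\varphi(R_n)\Big)\prod_{n=1}^tY_n\widetilde Y_n.
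\]
Let $d_t$ be the difference between the shares of the first group at time $t$, starting from $\mu_1$ and from $\mu_2$. It equals the determinant $(1-\theta^2)^t\prod_nY_n\widetilde Y_n$ divided by $\mu_1(m_{0,t})\mu_2(m_{0,t})$. This last product is at most $(u_t+v_t)^2=O(u_tv_t)$. Hence
\begin{equation}\label{eq:dt}
-\log d_t\leq\sum_{n=0}^{t-1}\varphi(R_n)-t\log(1-\theta^2)+O(1).
\end{equation}

The function $g$ is odd. For $r\geq0$ it satisfies $0\leq g(r)\leq r$ and $r-g(r)\geq\varphi(r)-2\theta$. Moreover $\varphi(r)\leq2\sqrt\theta$ for $|r|\leq D/2$. So for all $r$,
\[
\varphi(r)\leq\frac2D\big(r^2-g(r)^2\big)+2\sqrt\theta.
\]
Since $R_0=0$ and $\E R_n^2=\E g(R_{n-1})^2+\Var\zeta_n$, we have $\sum_{n<t}\E[R_n^2-g(R_n)^2]\leq Ct/N$. The conclusion of Theorem~\ref{th:exp} implies $d_t\leq\e^{-\rho t+o(t)}$ almost surely. Fatou's lemma and \eqref{eq:dt} now give
\[
\rho\leq\frac C{ND}+3\e^{-D/2}\leq\frac{C+12}{ND}.
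\]

\end{document}
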